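\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dfn}{\stackrel{\Delta}{=}}
\newcommand{\by}[2]{\stackrel{\mbox{\scriptsize (#1)}}{#2}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\byy}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}

\begin{document}
\title{A Short Proof of the Coding Theorem for\\
Shannon's Secrecy System With Informed Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
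\maketitle

\begin{abstract}
A source is to be conveyed across a degraded wiretap channel with the help of a secret key.
Both receivers have side information, that of the wiretapper being degraded. Merhav determined
the optimum trade--off among equivocation, key rate, distortion, bandwidth expansion and
transmission cost in this system. We prove his theorem in full, without invoking any coding
theorem. The source code, the cipher and the wiretap code are replaced by a single array of
independent exponential random variables. Reliability then follows from one integral, and
secrecy, at all key rates, from one application of Jensen's inequality. The converse needs no
convexity or concavity property of the functions that appear in the theorem. We also show by
an example that the encoder must be allowed to randomize.\\

\noindent
{\bf Index Terms:} wiretap channel, secret key, side information, joint source--channel coding,
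Poisson matching lemma.
\end{abstract}

\section{Introduction}

In Wyner's wiretap channel \cite{Wyner75}, a message is protected by the noise that separates
the wiretapper from the legitimate receiver. Yamamoto \cite{Yamamoto97} added to this model a
secret key and a fidelity criterion. Merhav \cite{Merhav08} further added a transmission cost and
side information at both receivers, and his main theorem describes everything that is achievable
in the resulting system.

The direct part of that theorem is proved in \cite{Merhav08} by concatenating a Wyner--Ziv code
\cite{WZ76}, a one--time pad on some of the compressed bits, and a wiretap code. Three families
of channel codes have to be decodable at the same time, one by the legitimate receiver and two by
a suitably informed wiretapper. The analysis takes two applications of Fano's inequality, a lemma
of Wyner on typical inputs, and a second choice of code for the regime where no key is needed.
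The converse rests on the convexity of the Wyner--Ziv function and on an extension of Wyner's
concavity lemma.

The model has since been varied in several ways. Villard, Piantanida and Shamai \cite{VPS14}
removed the degradedness assumptions, in the absence of a key and a cost, using superposition,
binning and typicality. Kozlov, Mirmohseni and Tafazolli \cite{KMT26} treated multi--component
sources with a key but without side information, using a likelihood encoder, the soft covering
and packing lemmas, and a five--term decomposition of the leakage.

In this paper, we prove Merhav's theorem from first principles, with a code that has no layers.
The encoder and the decoder each pick the smallest entry of the same random array, after
weighting it according to what they know. No message is formed, so there is nothing to bin or to
encrypt. The proof is short because of two exact properties of the array. First, on the average
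over the array, the source description and the channel input have exactly the desired product
distributions, so no typical sets or approximating distributions are needed. Second, for any fixed
source block, the channel inputs that the encoder might send form an i.i.d.\ codebook. The leakage
about the source can therefore be bounded directly, without having the wiretapper decode anything.
A layered proof, even with a modern analysis of its wiretap code, would still need the Wyner--Ziv
theorem and the channel coding theorem. Here, one integral does the work of both.

The tools that we use are known, and our contribution is to combine them into a proof of this
theorem. Lemma 1 below is the finite case of the Poisson matching lemma of Li and Anantharam
\cite{LA21}, which builds on Li and El Gamal \cite{LE18}. It is applied in \cite{LA21}, separately,
to Wyner--Ziv coding, to joint source--channel coding and to the keyless wiretap channel. Without
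the key and the randomization, our code is the single--decoder case of the code of Rowan, Phan and
Khisti \cite[Theorem 2]{RPK26}, who have no secrecy constraint. Letting the channel code take the
place of binning is an idea of Tuncel \cite{Tuncel06}. The Jensen step comes from the theory of
channel resolvability, see Hayashi \cite{Hayashi06} and Hou and Kramer \cite{HK13}. A key is used
to index codewords, rather than as a pad, in \cite{SC14}, \cite{SKP18} and \cite{KMT26}, among
others. The auxiliary random variable of the converse is the one used in \cite{Merhav08}, following
\cite{WZ76}. Everything that we need from these works is proved below.

Section 2 describes the model and states the theorem. Section 3, which the proof does not use,
explains why the encoder has to be randomized. Sections 4 and 5 contain the converse part and the
direct part, respectively.

\section{Problem Formulation and Main Result}

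Random variables (RV's) are written in upper case, their values in lower case, and their
alphabets, which are finite, in calligraphic letters. A block is marked by a superscript, as in
$U^N=(U_1,\ldots,U_N)$, or by bold face. We write $A\ominus B\ominus C$ for a Markov chain and
$[a]_+$ for $\max\{a,0\}$. Logarithms are to the base 2.

The source emits $U^N$. The legitimate receiver has the side information $V^N$, and the
wiretapper has $W^N$. The encoder observes $U^N$ and a key $K$, and produces, possibly at random,
a channel input $X^n$. The channel delivers $Y^n$ to the legitimate receiver and $Z^n$ to the
wiretapper. The joint distribution is
\begin{equation}
\label{joint}
P_K(k)\prod_{i=1}^N\big[P_U(u_i)P_{V|U}(v_i|u_i)P_{W|V}(w_i|v_i)\big]\cdot f(x^n|u^N,k)\cdot
\prod_{j=1}^n\big[P_{Y|X}(y_j|x_j)P_{Z|Y}(z_j|y_j)\big].
\end{equation}
The designer chooses the key distribution $P_K$, the encoder $f$, which is a conditional
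distribution, and a decoder $\hat{U}^N=g(Y^n,V^N,K)$. Let $d:\calU\times\hat{\calU}\to[0,\infty)$
be a distortion measure and let $\phi:\calX\to[0,\infty)$ be a cost function. A design is called an
$(N,n,\lambda,D,\Delta,R,Q)$ {\it codec} if
\begin{gather*}
n\le N\lambda,\qquad H(K)\le NR,\qquad H(U^N|W^N,Z^n)\ge N\Delta,\\
\sum_{i=1}^N\bE\, d(U_i,\hat{U}_i)\le ND,\qquad \sum_{j=1}^n\bE\,\phi(X_j)\le nQ.
\end{gather*}
For $\lambda>0$ and $R\ge 0$, we call $(\lambda,D,\Delta,R,Q)$ {\it achievable} if, whatever
$\epsilon>0$ is, one can find
$(N,n,\lambda+\epsilon,D+\epsilon,\Delta-\epsilon,R+\epsilon,Q+\epsilon)$ codecs with $N$ and $n$ large.

Two single--letter functions enter the result. The first is the Wyner--Ziv function
$$R_{U|V}(D)=\min\{I(U;A|V):~\bE\, d(U,\psi(A,V))\le D\},$$
where $A\ominus U\ominus V$, $|\calA|=|\calU|+1$, and $\psi:\calA\times\calV\to\hat{\calU}$.
The second is
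$$\Gamma(\rho,Q)=\max\{I(X;Y|Z):~I(X;Y)\ge\rho,~\bE\,\phi(X)\le Q\},$$
where the maximum is over $P_X$. By the Markov relations, $I(U;A|V)=H(A|V)-H(A|U)$ and
$I(X;Y|Z)=I(X;Y)-I(X;Z)$. Both extrema are attained, by compactness, whenever the constraints can
be met. Otherwise, we put $\min\emptyset=\infty$ and $\max\emptyset=-\infty$.

\begin{theorem}[Merhav \cite{Merhav08}]
The achievable quintuples $(\lambda,D,\Delta,R,Q)$ are exactly those for which
$$\Delta\le\Delta^*\dfn H(U|W)-\left[R_{U|V}(D)-
\lambda\Gamma\left(\frac{R_{U|V}(D)}{\lambda},Q\right)-R\right]_+.$$
\end{theorem}

\noindent
{\bf Discussion:}
It is convenient to undo the two optimizations. Let us say that a triple $(P_{A|U},\psi,P_X)$,
with $|\calA|\le|\calU|+1$, {\it supports} the quintuple if
\begin{align}
\bE\, d(U,\psi(A,V))&\le D,\qquad \bE\,\phi(X)\le Q,\label{c1}\\
I(U;A|V)&\le\lambda I(X;Y),\label{c2}\\
\big[I(U;A|V)-\lambda I(X;Y|Z)-R\big]_+&\le H(U|W)-\Delta.\label{c3}
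\end{align}
Then $\Delta\le\Delta^*$ holds iff a supporting triple exists. Indeed, if $\Delta\le\Delta^*$, then
both optimization problems are feasible, and their solutions form such a triple. In the other
direction, a supporting triple has $R_{U|V}(D)\le I(U;A|V)\le\lambda I(X;Y)$. Hence
$I(X;Y|Z)\le\Gamma(R_{U|V}(D)/\lambda,Q)$, and (\ref{c3}) gives $\Delta\le\Delta^*$. Moreover, the
supported quintuples form a closed set, since the triples range over a compact set and all
expressions in (\ref{c1})--(\ref{c3}) are continuous. The proof makes no further use of $R_{U|V}$
or $\Gamma$.

The code of Section 5 is suggested by writing the expression inside the brackets of (\ref{c3}) as
$$\lambda I(X;Z)-R-\big(\lambda I(X;Y)-I(U;A|V)\big).$$
The wiretapper can absorb $\lambda I(X;Z)$ bits per source symbol. Of these, $R$ can be filled with
the key, and another $\lambda I(X;Y)-I(U;A|V)$, the rate that the legitimate receiver has to
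spare, with private random bits. Only the remainder reveals anything about the source. Since our
code is a joint one, it does not exhibit the separation principle that \cite{Merhav08} obtains as a
by--product of its construction. That principle is not part of the statement of Theorem 1.

\section{Randomized Vs.\ Deterministic Encoders}

In the arXiv version of \cite{Merhav08}, the encoder is formally defined as a function of
$(U^N,K)$, whereas the encoder built in the direct part draws its codeword at random. We have
allowed randomization in (\ref{joint}), so our converse covers both readings. The following example
shows that the direct part can hold only under the second one.

Let $U$ be a fair bit, let $V$ and $W$ be constant, and let $d$ be the Hamming distortion. Let
$Y=X$ be binary, let $Z$ be obtained by erasing $Y$ with probability $1/2$, and let
$\phi\equiv Q=1$. For $\lambda=2$ and $D=R=0$, we have $R_{U|V}(0)=1$ and $\Gamma(1/2,1)=1/2$, so
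$\Delta^*=1$. On the other hand, a deterministic encoder whose distortion and key rate are at most
$\epsilon\le 1/2$ satisfies
\begin{align*}
I(U^N;Z^n)+N\epsilon\ge I(U^N;Z^n|K)\by{a}{=}I(X^n;Z^n|K)
\by{b}{\ge}\frac{1}{2}H(X^n|K)\by{c}{\ge}\frac{N}{2}[1-h(\epsilon)],
\end{align*}
where $h$ is the binary entropy function. Here, (a) holds because $X^n$ is a function of
$(U^N,K)$. For (b), let $\calB$ be the set of unerased positions. Then
$H(X^n|K)\le H(X_{\calB}|\calB,K)+H(X_{\calB^c}|\calB,K)$, and both terms equal $I(X^n;Z^n|K)$,
as $\calB$ and $\calB^c$ have the same distribution. For (c), we use
$H(X^n|K)\ge I(U^N;\hat{U}^N|K)\ge N-\sum_ih(\Pr\{\hat{U}_i\ne U_i\})$ and the concavity of $h$.
Thus, deterministic encoders cannot achieve any $\Delta>1/2$ in this example.

\section{Proof of the Converse Part of Theorem 1}

We show that the quintuple of every $(N,n,\lambda,D,\Delta,R,Q)$ codec is supported. This suffices,
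because the supported quintuples form a closed set.

Let $T$ and $J$ be uniform on $\{1,\ldots,N\}$ and $\{1,\ldots,n\}$, respectively, and independent
of everything else. Put $A_i=(Y^n,K,V^{i-1},V_{i+1}^N)$ and
$$(U,V)=(U_T,V_T),\qquad A=(T,A_T),\qquad (X,Y,Z)=(X_J,Y_J,Z_J).$$
Then $(U,V)$ is distributed according to $P_UP_{V|U}$, and $(X,Y,Z)$ according to
$P_XP_{Y|X}P_{Z|Y}$. By (\ref{joint}), $A_i\ominus U_i\ominus V_i$ for each $i$, and so
$A\ominus U\ominus V$. The reproduction $\hat{U}_T$ is a function of $(A,V)$, which we take as
$\psi$. Condition (\ref{c1}) now merely restates the distortion and cost constraints.

On the source side, since the pairs $(U_i,V_i)$ are independent and entropy is subadditive,
\begin{equation}
\label{source}
NI(U;A|V)=\sum_{i=1}^N\big[H(U_i|V_i)-H(U_i|Y^n,K,V^N)\big]\le I(U^N;Y^n,K|V^N).
\end{equation}
On the channel side,
\begin{align}
I(U^N;Y^n|Z^n,K,V^N)&\by{a}{\le}H(Y^n|Z^n)-H(Y^n|X^n,Z^n)\nonumber\\
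&\by{b}{\le}n[H(Y|Z)-H(Y|X,Z)]\le N\lambda I(X;Y|Z),\label{channel}
\end{align}
where (a) uses $(U^N,K,V^N)\ominus X^n\ominus(Y^n,Z^n)$, and (b) uses
$H(Y^n|Z^n)\le\sum_jH(Y_j|Z_j)\le nH(Y|Z)$ together with $H(Y^n|X^n,Z^n)=nH(Y|X,Z)$, which holds
because the channel is memoryless. The same steps, with $Z^n$ and $Z$ deleted, give
$I(U^N;Y^n|K,V^N)\le N\lambda I(X;Y)$. Since $K$ is independent of $(U^N,V^N)$, the left--hand side
of this inequality equals the right--hand side of (\ref{source}). This proves (\ref{c2}).

Next,
\begin{align*}
NI(U;A|V)&\by{a}{\le}I(U^N;Z^n|V^N)+I(U^N;K|Z^n,V^N)+I(U^N;Y^n|Z^n,K,V^N)\\
&\by{b}{\le}I(U^N;Z^n|W^N)+NR+N\lambda I(X;Y|Z),
\end{align*}
where (a) is (\ref{source}) with $Z^n$ adjoined to $(Y^n,K)$. In (b), we have used $H(K)\le NR$,
eq.\ (\ref{channel}), and the chain $Z^n\ominus U^N\ominus V^N\ominus W^N$, by which
$$I(U^N;Z^n|W^N)-I(U^N;Z^n|V^N)=H(Z^n|W^N)-H(Z^n|V^N)\ge 0.$$
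As $0\le I(U^N;Z^n|W^N)\le N[H(U|W)-\Delta]$, condition (\ref{c3}) follows.

Finally, we reduce the alphabet of $A$ in the usual way. Keep $P_{UV|A}$ and $\psi$ fixed, and let
$P_A$ range over the non--negative vectors that preserve $P_U$ and the expected distortion. These
are $|\calU|+1$ linear equations, and they define a polytope of probability vectors on which
$I(U;A|V)=H(U|V)-H(U|A,V)$ is affine. Its minimum is attained at a vertex, which has at most
$|\calU|+1$ non--zero entries. Moving to this vertex preserves (\ref{c1})--(\ref{c3}), and the
converse part is proved.

\section{Proof of the Direct Part of Theorem 1}

Let $\{\tau(s),~s\in\calS\}$ be independent exponential RV's of unit mean, indexed by a finite
set. For a probability distribution $p$ on $\calS$, let $\sigma(p)$ be the element $s$ that minimizes
$\tau(s)/p(s)$ subject to $p(s)>0$. Ties have probability zero.

\begin{lemma}[Li and Anantharam \cite{LA21}]
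For every $s$, $\Pr\{\sigma(p)=s\}=p(s)$. If $q$ is another distribution on $\calS$ and
$p(s)q(s)>0$, then
$$\Pr\{\sigma(q)=s\,|\,\sigma(p)=s\}\ge\frac{1}{1+p(s)/q(s)}.$$
\end{lemma}

\noindent
{\it Proof.} For any $w:\calS\to[0,\infty)$ with $w(s)=1$, conditioning on $\tau(s)=t$ gives
$$\Pr\{\tau(s')>w(s')\tau(s)\mbox{ for all }s'\ne s\}
=\int_0^\infty e^{-t}\prod_{s'\ne s}e^{-w(s')t}\,dt=\frac{1}{\sum_{s'\in\calS}w(s')}.$$
For $w=p/p(s)$, this is the event $\sigma(p)=s$, and the sum is $1/p(s)$. For
$w=\max\{p/p(s),q/q(s)\}$, it is the event $\sigma(p)=\sigma(q)=s$, and the sum is at most
$1/p(s)+1/q(s)$. \hfill$\Box$

\vspace{0.3cm}
\noindent
{\bf 1. The code.}
Fix a supporting triple and let $r=I(U;A|V)$. From now on, $P(\ba|\bu)$, $P(\bx|\byy)$, $P(\bz)$,
etc., denote products of the single--letter distributions that the triple induces. Put
$$n=\lceil\lambda N+N^{2/3}\rceil,\qquad M_K=\lceil 2^{NR}\rceil,\qquad
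M_L=\lceil 2^{N[\lambda I(X;Y)-r]}\rceil,$$
where the last exponent is non--negative by (\ref{c2}). The key $K$ is uniform on
$\{1,\ldots,M_K\}$, and the encoder privately draws an independent index $L$, uniform on
$\{1,\ldots,M_L\}$. Note that $n/N\to\lambda$ and $H(K)/N\to R$ as $N\to\infty$.

Let $\calS=\{1,\ldots,M_L\}\times\calA^N\times\calX^n$. For every key value $k$, draw an independent
copy of $\{\tau(s),~s\in\calS\}$, and let $\sigma_k$ be the corresponding selection rule. The whole
array, denoted by $\calC$, is our random code. It is independent of $(U^N,V^N,W^N,K,L)$ and is
known to all parties, including the wiretapper. Define two families of distributions on $\calS$:
$$p_{\bu,\ell}(\ell',\ba,\bx)=1\{\ell'=\ell\}\,P(\ba|\bu)P(\bx),\qquad
q_{\bv,\byy}(\ell',\ba,\bx)=\frac{1}{M_L}\,P(\ba|\bv)P(\bx|\byy).$$
(If $P(\bv)P(\byy)=0$, then $q_{\bv,\byy}$ may be arbitrary.) The encoder and the decoder compute,
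respectively,
$$S=(L,A^N,X^n)=\sigma_K(p_{U^N,L}),\qquad
\hat{S}=(\hat{L},\hat{A}^N,\hat{X}^n)=\sigma_K(q_{V^N,Y^n}).$$
The encoder transmits $X^n$, and the decoder outputs $\hat{U}_i=\psi(\hat{A}_i,V_i)$, $i=1,\ldots,N$.

Probabilities and expectations below include the drawing of $\calC$. By the first part of Lemma 1,
the triples $(U_i,V_i,A_i)$ are i.i.d.\ copies of $(U,V,A)$, the triples $(X_j,Y_j,Z_j)$ are i.i.d.\
copies of $(X,Y,Z)$, and the two sequences are independent.

\vspace{0.3cm}
\noindent
{\bf 2. The legitimate receiver.}
Condition on $(K,U^N,V^N,S,Y^n)=(k,\bu,\bv,s,\byy)$, where $s=(\ell,\ba,\bx)$. Since $Y^n$ depends
on the other RV's only through $X^n$, the only effect on the distribution of $\calC$ is to condition
it on the event $\sigma_k(p_{\bu,\ell})=s$. The second part of Lemma 1 therefore gives
\begin{equation}
\label{reliable}
\Pr\{\hat{S}=S\}\ge\bE\left\{\frac{1}{1+2^G}\right\},\qquad
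G\dfn\log M_L+\log\frac{P(A^N|U^N)}{P(A^N|V^N)}-\log\frac{P(X^n|Y^n)}{P(X^n)}.
\end{equation}
Up to a constant, $G$ is a sum of $N+n$ independent bounded terms. Its variance is thus $O(N)$,
whereas
$$\bE G=\log M_L+Nr-nI(X;Y)\le 1-N^{2/3}I(X;Y).$$
If $I(X;Y)>0$, then $G\to-\infty$ in probability by Chebyshev's inequality, and so
$\Pr\{\hat{S}=S\}\to 1$. If $I(X;Y)=0$, then $r=0$ by (\ref{c2}). In that case $M_L=1$, and with
probability one $P_{A|U}(\cdot|U_i)=P_{A|V}(\cdot|V_i)$ and $P_{X|Y}(\cdot|Y_j)=P_X$ for all $i$ and
$j$. The two parties then use the same distribution, and $\hat{S}=S$ trivially.

In either case, (\ref{c1}) and the weak law of large numbers show that the bounded RV
$$\xi\dfn\bigg[\frac{1}{N}\sum_{i=1}^Nd(U_i,\hat{U}_i)-D\bigg]_+
+\bigg[\frac{1}{n}\sum_{j=1}^n\phi(X_j)-Q\bigg]_+$$
tends to zero in probability. Hence $\bE\xi\to 0$.

\vspace{0.3cm}
\noindent
{\bf 3. The wiretapper.}
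Let $M=M_KM_L$, and let $\bX_{k\ell}$ be the last component of $\sigma_k(p_{U^N,\ell})$, so that
$X^n=\bX_{KL}$. Given $U^N$ and $\calC$, the distribution of $Z^n$ is
$$\Pi(\bz)=\frac{1}{M}\sum_{k,\ell}P(\bz|\bX_{k\ell}).$$
Different pairs $(k,\ell)$ use disjoint parts of the array. Therefore, given $U^N$, the $M$ words
$\bX_{k\ell}$ are independent, each with the distribution $P(\bx)$. The $M-1$ words that are not
transmitted remain so when $(K,L,X^n,Z^n)$ is given as well. Consequently,
\begin{equation}
\label{mean}
\bE\{\Pi(Z^n)\,|\,U^N,K,L,X^n,Z^n\}=\frac{1}{M}P(Z^n|X^n)+\frac{M-1}{M}P(Z^n).
\end{equation}
Let $F=\log[P(Z^n|X^n)/P(Z^n)]-\log M$. Its variance is $O(N)$, and
\begin{equation}
\label{EF}
\bE F=nI(X;Z)-\log M\le N[r-\lambda I(X;Y|Z)-R]+o(N).
\end{equation}
Writing $\theta=H(U|W)-\Delta$, which is non--negative by (\ref{c3}), we obtain
\begin{align}
I(U^N;Z^n|W^N,\calC)&\by{a}{\le}H(Z^n)-H(Z^n|U^N,\calC)
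=\bE\log\frac{\Pi(Z^n)}{P(Z^n)}\nonumber\\
&\by{b}{\le}\bE\log(1+2^F)\nonumber\\
&\by{c}{\le}1+[\bE F]_++\sqrt{\mathrm{Var}\,F}\nonumber\\
&\by{d}{\le}N\theta+o(N),\label{secure}
\end{align}
where (a) uses $W^N\ominus(U^N,\calC)\ominus Z^n$, (b) is Jensen's inequality applied with
(\ref{mean}), (c) follows from $\log(1+2^F)\le 1+[F]_+\le 1+[\bE F]_++|F-\bE F|$, and (d) follows
from (\ref{EF}) and (\ref{c3}).

\vspace{0.3cm}
\noindent
{\bf 4. Fixing the array.}
Let $\Lambda(c)=I(U^N;Z^n|W^N,\calC=c)/N\ge 0$, and let $\epsilon>0$. By Markov's inequality and
(\ref{secure}),
$$\Pr\big\{\bE\{\xi|\calC\}>\epsilon\big\}+\Pr\{\Lambda(\calC)>\theta+\epsilon\}
\le\frac{\bE\xi}{\epsilon}+\frac{\theta+o(1)}{\theta+\epsilon},$$
which is less than $1$ for all large $N$. Fix an array $c$ for which neither event occurs. With this
array, the expected distortion per symbol is at most $D+\epsilon$, the expected cost per symbol is at
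most $Q+\epsilon$, and
$$H(U^N|W^N,Z^n)=N[H(U|W)-\Lambda(c)]\ge N(\Delta-\epsilon).$$
We thus have an $(N,n,\lambda+\epsilon,D+\epsilon,\Delta-\epsilon,R+\epsilon,Q+\epsilon)$ codec for
every sufficiently large $N$, and Theorem 1 is proved.

\begin{thebibliography}{99}

\bibitem{Hayashi06}
M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and
identification capacity and their application to the wiretap channel,''
{\it IEEE Trans.\ Inform.\ Theory}, vol.~52, no.~4, pp.~1562--1575, 2006.

\bibitem{HK13}
J.~Hou and G.~Kramer, ``Informational divergence approximations to product distributions,''
{\it Proc.\ 13th Canadian Workshop on Information Theory}, 2013; arXiv:1302.0215.

\bibitem{KMT26}
D.~Kozlov, M.~Mirmohseni, and R.~Tafazolli, ``Secure joint source--channel coding of multimodal
semantic sources,'' arXiv:2605.14334, 2026.

\bibitem{LA21}
C.~T.~Li and V.~Anantharam, ``A unified framework for one--shot achievability via the Poisson
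matching lemma,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~67, no.~5, pp.~2624--2651, 2021;
arXiv:1812.03616.

\bibitem{LE18}
C.~T.~Li and A.~El Gamal, ``Strong functional representation lemma and applications to coding
theorems,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~64, no.~11, pp.~6967--6978, 2018.

\bibitem{Merhav08}
N.~Merhav, ``Shannon's secrecy system with informed receivers and its application to systematic
coding for wiretapped channels,'' arXiv:cs/0611129, 2006; {\it IEEE Trans.\ Inform.\ Theory},
vol.~54, no.~6, pp.~2723--2734, 2008.

\bibitem{RPK26}
J.~Rowan, B.~Phan, and A.~Khisti, ``One--shot broadcast joint source--channel coding with codebook
diversity,'' arXiv:2601.10648, 2026.

\bibitem{SKP18}
R.~F.~Schaefer, A.~Khisti, and H.~V.~Poor, ``Secure broadcasting using independent secret keys,''
{\it IEEE Trans.\ Commun.}, vol.~66, no.~2, 2018; arXiv:1706.05861.

\bibitem{SC14}
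C.~Schieler and P.~Cuff, ``Rate--distortion theory for secrecy systems,''
{\it IEEE Trans.\ Inform.\ Theory}, vol.~60, no.~12, pp.~7584--7605, 2014.

\bibitem{Tuncel06}
E.~Tuncel, ``Slepian--Wolf coding over broadcast channels,'' {\it IEEE Trans.\ Inform.\ Theory},
vol.~52, no.~4, pp.~1469--1482, 2006.

\bibitem{VPS14}
J.~Villard, P.~Piantanida, and S.~Shamai (Shitz), ``Secure transmission of sources over noisy
channels with side information at the receivers,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~60,
no.~1, pp.~713--739, 2014; arXiv:1201.2315.

\bibitem{Wyner75}
A.~D.~Wyner, ``The wire--tap channel,'' {\it Bell Syst.\ Tech.\ J.}, vol.~54, no.~8,
pp.~1355--1387, 1975.

\bibitem{WZ76}
A.~D.~Wyner and J.~Ziv, ``The rate--distortion function for source coding with side information at
the decoder,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~22, no.~1, pp.~1--10, 1976.

\bibitem{Yamamoto97}
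H.~Yamamoto, ``Rate--distortion theory for the Shannon cipher system,''
{\it IEEE Trans.\ Inform.\ Theory}, vol.~43, no.~3, pp.~827--835, 1997.

\end{thebibliography}
\end{document}
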